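\documentclass{amsart}
\usepackage{amscd,amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\tV}{{\widetilde V}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Orbit configuration spaces and the Wang sequence]
{Lie algebras of orbit configuration spaces and the Wang sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof, over the integers, of a theorem of
F.~Cohen, Kohno, and Xicot\'encatl. For a discrete group acting freely on
$\bH^2$, the theorem gives a common presentation for
\begin{enumerate}
\item the Lie algebra of the descending central series for the fundamental
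group of the orbit configuration space of $\bH^2$, and
\item the Lie algebra of primitives in the loop space homology of the orbit
configuration space of $\bH^2\times\C^q$.
\end{enumerate}
Earlier proofs compute the two Lie algebras by different methods. Here both
come from one induction, based on one exact sequence, which is valid for
every $q\geq 0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete subgroup of $PSL(2,\mathbb R)$ which acts freely on
the upper half-plane $\bH^2$. The action is then properly discontinuous. For
$q\geq0$, let $G$ act on $M=\bH^2\times\C^q$ through the first factor, and
write
$$\Conf^G(M,n)=\{(x_1,\dots,x_n)\in M^n \mid Gx_i\neq Gx_j
\text{ for } i\neq j\}$$
for the orbit configuration space \cite{X}. Put $P=\pi_1\Conf^G(\bH^2,n)$.
When $\bH^2/G$ is a closed surface $S_g$, this is the group called
$P_n(S_g)^0$ in \cite{CKX}. Three Lie algebras are compared below.
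\begin{enumerate}
\item The descending central series of $P$ gives
$E_0^*(P)=\bigoplus_{m\geq1}\Gamma^m(P)/\Gamma^{m+1}(P)$. It is written
$E_0^*(P)_q$ when the $m$-th summand is placed in degree $2mq$.
\item For $q\geq 1$, the primitive elements of $H_*\Omega\Conf^G(M,n)$ form a
Lie algebra under the commutator.
\item The Lie algebra $\cL_n$ has generators $B_{i,j}^\sigma$, for
$1\leq j<i\leq n$ and $\sigma\in G$, and the following relations.
\begin{enumerate}
\item $[B_{i,j}^\sigma,B_{s,t}^\tau]=0$ for
$\{i,j\}\cap\{s,t\}=\varnothing$.
\item $[B_{i,j}^\tau,B_{i,s}^{\tau\sigma^{-1}}+B_{s,j}^\sigma]=0$ for
$j<s<i$.
\item $[B_{s,j}^\sigma,B_{i,j}^\tau+B_{i,s}^{\tau\sigma^{-1}}]=0$ for
$j<s<i$.
\end{enumerate}
\end{enumerate}
Homology, Lie algebras, and tensor products are taken over $\Z$, and
$U[L]$ is the universal enveloping algebra of $L$. Let $V_i$ be the free
abelian group on the symbols $B_{i,j}^\sigma$ with $i$ fixed, and let $L[i]$ be
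the Lie subalgebra of $\cL_n$ which these symbols generate. The theorem to
be proven is \cite[Theorem 1.1]{CKX}.

\begin{thm}\label{thm:main}
Let $n,q\geq1$.
\begin{enumerate}
\item Each $L[i]$ is the free Lie algebra on the $B_{i,j}^\sigma$ with $i$
fixed, and $\bigoplus_{2\leq i\leq n}L[i]\to\cL_n$ is an isomorphism of
abelian groups.
\item The Lie algebra $E_0^*(P)_q$ is isomorphic to $\cL_n$ with the
$B_{i,j}^\sigma$ in degree $2q$. Thus {\rm (a)--(c)} are a complete set of
relations for $E_0^*(P)_q$.
\item There are isomorphisms, of graded Lie algebras and of graded Hopf
algebras respectively,
\begin{align*}
E_0^*(P)_q&\cong\Prim H_*\Omega\Conf^G(\bH^2\times\C^q,n),\\
U[E_0^*(P)_q]&\cong H_*\Omega\Conf^G(\bH^2\times\C^q,n).
\end{align*}
\end{enumerate}
\end{thm}

The proof passes through a statement in which $q=0$ is not a special case.
Let $A_n=H_*\Omega\Conf^G(M,n)$ be the Pontryagin ring, let $I_n$ be its
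augmentation ideal, and put $\gr A_n=\bigoplus_{m\geq0} I_n^m/I_n^{m+1}$. For
$q=0$, the ring $A_n$ is the group ring $\Z[P]$. Grade $U_n=U[\cL_n]$ by word
length.

\begin{thm}\label{thm:uniform}
Let $n\geq1$ and $q\geq0$.
\begin{enumerate}
\item There is an isomorphism of graded rings $\theta:U_n\to\gr A_n$.
\item Multiplication $V_n\otimes U_n\to U_n$ is injective.
\end{enumerate}
\end{thm}

The relations imply that the kernel of $U_n\to U_{n-1}$ is $V_nU_n$. A Wang
sequence shows that the kernel of $A_n\to A_{n-1}$ is $V_n\otimes A_n$, and
this remains true for the associated graded rings. Theorem
\ref{thm:uniform} is then an instance of the five lemma.

For the trivial group, the Lie algebra $E_0^*(P)$ was determined by Kohno
\cite{K1} and by Falk and Randell \cite{FR}, and the loop space homology by
Fadell and Husseini \cite{FH} and by F.~Cohen and Gitler \cite{CG}. The two
were compared for a lattice in $\C$ in \cite{CX}, for cyclic groups in
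\cite{DC}, and for fiber-type arrangements in \cite{CCX}. For closed surfaces,
the case $q=0$ of Theorem \ref{thm:uniform}(1) is due to Gonz\'alez-Meneses and
Paris \cite{GP}, who built on work of Papadima \cite{P} on almost-direct
products.

The proof in \cite{CKX}, like the other comparisons just cited, consists of
two computations. For $q>0$ it splits the loop space as a product and
applies the Bott--Samelson theorem \cite{BS}. For $q=0$ it shows that the
monodromy is trivial in homology, applies the Falk--Randell splitting
lemma, and uses the Magnus--Witt theorem on the descending central series
of a free group. None of these steps is needed here. In addition, the
cross-section and the three families of maps used in \cite{CKX} to obtain
the relations are replaced by one map. Beyond basic homotopy theory, the
results quoted in the proof are the Fadell--Neuwirth fibration and the
Poincar\'e--Birkhoff--Witt theorem with two standard companions, which are
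stated in section \ref{sec:main}.

The tools themselves are classical. Doubling a point is a form of the little
discs composition \cite{CLM}. Reading relations from a product of two
spheres by means of linking numbers is done in \cite{K2}, and in a similar way
in \cite{CKX}. The Wang sequence is a familiar route to the Bott--Samelson
theorem, and for free groups it amounts to Fox's basis for the augmentation
ideal \cite{Fox}. Detecting the descending central series in the group ring
is the method of Magnus, and Lemma \ref{lem:graded} plays the role of the
decomposition of augmentation powers in \cite{P,GP}. The contribution here
is to apply the Wang sequence to the inclusion of the fibre in the total
space, and to observe that this settles all $q\geq0$ at once.

\section{The Lie algebra relations in Theorem \ref{thm:main}}
\label{sec:relations}

This section constructs the map $\theta$. Fix $q\geq0$, and abbreviate
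$$X_n=\Conf^G(M,n),\qquad S=S^{2q+1},\qquad H(Y)=H_{2q+1}(Y).$$
Regard $M$ as a convex open subset of $\C^{q+1}$, and $S$ as the unit sphere in
$\C^{q+1}$. The space $X_1=M$ is contractible.

For $n\geq2$, let $p:X_n\to X_{n-1}$ forget the last coordinate. For a
connected manifold without boundary, forgetting the last point of an
ordinary configuration is a fibre bundle \cite{FN}. Pull this bundle for
$M/G$ back to $X_{n-1}$. Then $X_n$ is a covering space of the total space,
and so $p$ is a fibration, as in \cite{X}. Its fibre
$$F=M-(Gx_1\cup\dots\cup Gx_{n-1})$$
is the complement of a closed discrete set in $M\cong\mathbb R^{2q+2}$, and hence
has the homotopy type of a bouquet of copies of $S$. By the homotopy exact
sequence, $X_n$ is $2q$-connected, and is aspherical if $q=0$. The same
sequence and the Hurewicz theorem give an exact sequence
\begin{equation}\label{eq:H}
H(F)\to H(X_n)\to H(X_{n-1})\to0.
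\end{equation}

For $i\neq j$ and $\sigma\in G$, the map $x_i-\sigma x_j:X_n\to\C^{q+1}-\{0\}$
induces a \emph{linking number}
$$\lambda_{i,j}^\sigma:H(X_n)\to\Z.$$
For $\rho\in G$, the map $\rho x_i-\rho\sigma x_j$ is homotopic to
$x_i-\sigma x_j$, because $\rho$ is joined to $1$ by a path in
$PSL(2,\mathbb R)$. Since $-1$ is homotopic to the identity of
$\C^{q+1}-\{0\}$, it follows that
$\lambda_{j,i}^{\sigma^{-1}}=\lambda_{i,j}^\sigma$. Accordingly, put
$B_{j,i}^{\sigma^{-1}}=B_{i,j}^\sigma$ for $j<i$.

\begin{lem}\label{lem:basis}
The formula $y\mapsto\sum_{j<i,\,\sigma}\lambda_{i,j}^\sigma(y)B_{i,j}^\sigma$
defines an isomorphism $H(X_n)\to V_2\oplus\dots\oplus V_n$. It carries $H(F)$
isomorphically onto $V_n$.
\end{lem}

\begin{proof}
A cycle lies in a compact convex subset of $M^n$. By proper discontinuity,
all but finitely many of the maps $x_i-\sigma x_j$ have no zero on this
contractible set. Hence the sum is finite. The linking numbers with
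$j<i<n$ factor through $p$. On $F$, the remaining ones are the degrees about
the punctures $\sigma x_j$, and by excision these give an isomorphism
$H(F)\cong H_{2q+2}(M,F)\cong V_n$. Now use \eqref{eq:H} and induction on $n$.
\end{proof}

Thus the $B_{i,j}^\sigma$ are identified with a basis of $H(X_n)$. A
permutation of the coordinates permutes the subscripts of the
$\lambda_{i,j}^\sigma$, and so also those of the $B_{i,j}^\sigma$.

Fix $k<n$ and $\sigma\in G$. Choose a continuous function $\epsilon>0$ on
$X_{n-1}$ such that the closed Euclidean ball of radius $\epsilon(x)$ about
$\sigma x_k$ lies in $M$, and meets $Gx_1\cup\dots\cup Gx_{n-1}$ only at its
centre. By proper discontinuity a small constant will do locally, and a
partition of unity gives $\epsilon$. Define the \emph{doubling map}
$$\mu:X_{n-1}\times S\to X_n,\qquad
\mu(x,v)=(x_1,\dots,x_{n-1},\ \sigma x_k+\epsilon(x)v).$$
Fixing $v$ gives a cross-section of $p$. Choose one such section $e$ for each
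$n$, and choose base-points which these sections preserve.

\begin{lem}\label{lem:doubling}
On $H(X_{n-1}\times S)=H(X_{n-1})\oplus\Z[S]$, the map $\mu_*$ is given by
$$\mu_*[S]=B_{n,k}^\sigma,\qquad
\mu_*B_{k,l}^\tau=B_{k,l}^\tau+B_{n,l}^{\sigma\tau},\qquad
\mu_*B_{s,t}^\tau=B_{s,t}^\tau\quad\text{if } k\notin\{s,t\}.$$
\end{lem}

\begin{proof}
Pull the linking numbers back along $\mu$. Those which do not involve $n$
are unchanged. The map $x_n-\sigma x_k$ becomes $\epsilon(x)v$, which is
homotopic to the projection to $S$. Any other $x_n-\rho x_l$ becomes homotopic
to $\sigma x_k-\rho x_l$ on shrinking $\epsilon$ to $0$. If $l\neq k$, this map
induces $\lambda_{k,l}^{\sigma^{-1}\rho}$. If $l=k$, it factors through the
contractible space $M$, and induces $0$. Apply Lemma \ref{lem:basis}.
\end{proof}

The adjoint $S^{2q}\to\Omega X_n$ of a based map $f:S\to X_n$ sends the reduced
fundamental class to an element $\hat f\in I_n$. The rule $f_*[S]\mapsto\hat f$
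defines a natural injection
\begin{equation}\label{eq:injection}
H(X_n)\to I_n/I_n^2.
\end{equation}
Indeed, for $q=0$ one has $\hat f=[f]-1$, and this is the isomorphism
$P/\Gamma^2(P)\cong I_n/I_n^2$. For $q>0$ it is the Hurewicz isomorphism
$H(X_n)\cong H_{2q}\Omega X_n$, and $I_n^2$ vanishes below degree $4q$. In this way
the $B_{i,j}^\sigma$ become elements of $\gr^1A_n$, and for $q=0$ also of
$E_0^1(P)$.

\begin{lem}\label{lem:relations}
The following relations hold in $\gr A_n$, and for $q=0$ in $E_0^*(P)$:
\begin{equation}\label{eq:relations}
[B_{i,k}^\sigma,B_{s,t}^\tau]=0,\qquad
[B_{i,k}^\sigma,B_{k,l}^\tau+B_{i,l}^{\sigma\tau}]=0,
\end{equation}
where different letters denote different indices. They are equivalent to
{\rm (a)--(c)}.
\end{lem}

\begin{proof}
A map $S\times S\to X_n$ can be deformed to a based map. The classes of the two
axes then commute in $A_n$, since $\Omega(S\times S)=\Omega S\times\Omega S$ and
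the degree $2q$ is even. For $q=0$ they commute in $P$ as well. Represent
$B_{s,t}^\tau$ or $B_{k,l}^\tau$ by a map $g:S\to X_{n-1}$, and apply this remark to
$\mu\circ(g\times1)$. By Lemma \ref{lem:doubling}, the result is
\eqref{eq:relations} with $i=n$. Following the map by a permutation of the
coordinates gives the other cases.

The first relation in \eqref{eq:relations} is (a). For $j<s<i$, put
$a=B_{i,j}^\tau$, $b=B_{i,s}^{\tau\sigma^{-1}}$, and $c=B_{s,j}^\sigma$. The
instances of the second relation with these three indices are
$[a,b+c]=0$, $[c,a+b]=0$, and $[b,c+a]=0$. The first two are (b) and (c), and the
three brackets have sum zero.
\end{proof}

Lemma \ref{lem:relations} gives a homomorphism of graded rings
$\theta:U_n\to\gr A_n$.

\begin{lem}\label{lem:ideal}
Setting $V_n$ equal to zero defines surjections $\cL_n\to\cL_{n-1}$ and
$U_n\to U_{n-1}$, with kernels $L[n]$ and $V_nU_n$.
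\end{lem}

\begin{proof}
Every relation which involves the index $n$ becomes trivial when $V_n$ is set
to zero, and the others are the relations of $\cL_{n-1}$. So the kernels are
the ideals generated by $V_n$. By \eqref{eq:relations} with $i=n$, every
generator $y$ satisfies $[y,V_n]\subset[V_n,V_n]$. Hence $L[n]$ is already an
ideal, and $V_nU_n$ is already a two-sided ideal.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Here Theorem \ref{thm:main} is deduced from Theorem \ref{thm:uniform}, whose
proof occupies section \ref{sec:uniform}. Two facts from algebra are used
\cite[Part I, Chapters III and IV]{Se}.
\begin{enumerate}
\item[(i)] The free Lie algebra on a free abelian group $V$ is free as an
abelian group, and embeds in the tensor algebra $T(V)$.
\item[(ii)] If a Lie algebra $L$ is free as an abelian group, then the
ordered monomials in a basis of $L$ form a basis of $U[L]$, and $L$ is the
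module of primitives of $U[L]$.
\end{enumerate}

By Theorem \ref{thm:uniform}(2) and induction on $m$, the composite
$V_n\otimes V_n^{\otimes(m-1)}\to V_n\otimes U_n\to U_n$ is injective. Thus $T(V_n)$
embeds in $U_n$. By (i), the free Lie algebra on $V_n$ maps injectively to $U_n$,
and hence to $\cL_n$, where its image is $L[n]$. The projection in Lemma
\ref{lem:ideal} has the section $B_{i,j}^\sigma\mapsto B_{i,j}^\sigma$, and so
$\cL_n=L[n]\oplus\cL_{n-1}$. Part (1) follows by induction on $n$. In particular
$\cL_n$ is free abelian, and by (ii) it embeds in $U_n$ as the module of
primitives.

Next take $q=0$. The identity
$$ghg^{-1}h^{-1}-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}$$
shows that $\Gamma^m(P)\subset1+I_n^m$, and that $g\mapsto g-1$ induces a
homomorphism of Lie algebras $E_0^*(P)\to\gr A_n$. Lemma \ref{lem:relations}
supplies the first map in
$$\cL_n\to E_0^*(P)\to\gr A_n.$$
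This map is onto, because $E_0^*(P)$ is generated by $E_0^1(P)=H(X_n)$. The
composite is the restriction of $\theta$, and so is injective. Hence
$\cL_n\cong E_0^*(P)$, which is part (2).

Finally take $q\geq1$. Since $\theta$ is onto, $I_n^m/I_n^{m+1}$ is concentrated
in homological degree $2mq$. Since $I_n^m$ vanishes below degree $2mq$, the
filtration of each homology group is finite, and it has at most one
non-zero quotient. Thus $A_n=\gr A_n\cong U_n$, with the $B_{i,j}^\sigma$ in degree
$2q$. This ring is free abelian, and its generators are primitive in $A_n$
because they lie in the lowest positive degree. So the isomorphism is one
of Hopf algebras, and it takes $\cL_n$ onto $\Prim A_n$. Together with part
(2), this proves part (3). \qed

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

In this section $q\geq0$ is arbitrary. For $n\geq2$, choose a based homotopy
equivalence $f:K\to F$, where $K=\bigvee_\alpha S$. Let $f_\alpha:S\to X_n$ be its
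restriction to the summand $\alpha$, and let $\tV\subset I_n$ be the span of the
classes $\hat f_\alpha$. By Lemma \ref{lem:basis} and \eqref{eq:injection},
these classes reduce modulo $I_n^2$ to a basis of $V_n$. Therefore
\begin{equation}\label{eq:V}
\tV\cong V_n\qquad\text{and}\qquad\tV\cap I_n^2=0.
\end{equation}

\begin{lem}\label{lem:wang}
Multiplication and $p_*$ give an exact sequence
$$0\to\tV\otimes A_n\to A_n\to A_{n-1}\to0.$$
\end{lem}

\begin{proof}
This is the Wang sequence (compare \cite[Chapter VII]{W}) of the homotopy
fibre of $K\to X_n$. That fibre is the space $W$ of pairs $(y,\gamma)$, where
$y\in K$ and $\gamma$ is a path in $X_n$ from $f(y)$ to the base-point. Since $p$ is
a fibration with fibre $F\simeq K$, the map $(y,\gamma)\mapsto p\gamma$ is a weak
equivalence $W\to\Omega X_{n-1}$. On the fibre $\Omega X_n$ of $W\to K$, it restricts
to $\Omega p$.

Write the summand $\alpha$ as $D/\partial D$ for a disc $D$, and fix
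$u_0\in\partial D$. For $u\in D$, let $\gamma_u$ be the image under $f_\alpha$ of the
segment from $u$ to $u_0$. Then $(u,\omega)\mapsto(u,\gamma_u\cdot\omega)$ is a fibre
homotopy equivalence from $D\times\Omega X_n$ to the pull-back of $W$ to $D$. On
$\partial D=S^{2q}$, the map $u\mapsto\gamma_u$ is the adjoint of $f_\alpha$.
Excision now gives
$$H_*(W,\Omega X_n)\cong\bigoplus_\alpha
H_*\bigl((D,\partial D)\times\Omega X_n\bigr)\cong\tV\otimes A_n,$$
and the boundary map to $A_n$ is $\hat f_\alpha\otimes a\mapsto\hat f_\alpha a$.
The long exact sequence of the pair $(W,\Omega X_n)$ breaks into short ones,
because the section $e$ makes $p_*:A_n\to A_{n-1}$ surjective.
\end{proof}

\begin{lem}\label{lem:graded}
For $m\geq1$, multiplication and $p_*$ give an exact sequence
$$0\to V_n\otimes\gr^{m-1}A_n\to\gr^mA_n\to\gr^mA_{n-1}\to0.$$
\end{lem}

\begin{proof}
Write $I=I_n$, and let $N=\ker p_*$, a two-sided ideal contained in $I$. By Lemma
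\ref{lem:wang}, $N=\tV A_n=\tV+\tV I$. By \eqref{eq:V}, $N\cap I^2=\tV I=NI$. Hence
$$IN\subset NI.$$
Expand the $m$-th power of $I=N\oplus e_*(I_{n-1})$. In any term which has a factor
$N$, the displayed inclusion moves that factor to the left, so the term lies
in $NI^{m-1}=\tV I^{m-1}$. Therefore
$$I^m=\tV I^{m-1}\oplus e_*(I_{n-1}^m).$$
Since $\tV$ is free abelian, Lemma \ref{lem:wang} identifies the first summand
with $\tV\otimes I^{m-1}$. Divide by the same decomposition of $I^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Write $U_n^m$ for the part of word length $m$. The map
$\theta:U_n^m\to\gr^mA_n$ is an isomorphism if $n=1$ or $m=0$. Otherwise, consider
the commutative diagram
$$\begin{CD}
@. V_n\otimes U_n^{m-1} @>>> U_n^m @>>> U_{n-1}^m @>>> 0\\
@. @VV{1\otimes\theta}V @VV{\theta}V @VV{\theta}V @.\\
0 @>>> V_n\otimes\gr^{m-1}A_n @>>> \gr^mA_n @>>> \gr^mA_{n-1} @>>> 0.
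\end{CD}$$
The rows are exact by Lemmas \ref{lem:ideal} and \ref{lem:graded}. By induction
on $n+m$, the outer vertical maps are isomorphisms. Hence so is the middle
one, and the first map in the top row is injective.
\end{proof}

\section{Chord diagrams, homotopy groups, and other groups $G$}

The other two descriptions of these Lie algebras in \cite{CKX} follow
quickly, as do the cases of the plane and of a lattice.

\begin{enumerate}
\item The algebra of horizontal chord diagrams on $S_g=\bH^2/G$, denoted
${\mathcal A}_n(S_g)^0$ in \cite{CKX}, is defined in \cite{GP} by the generators
$B_{i,k}^\sigma=B_{k,i}^{\sigma^{-1}}$ and the relations \eqref{eq:relations}. It
is therefore $U_n$. By Theorems \ref{thm:main} and \ref{thm:uniform}, it is
isomorphic both to $U[E_0^*(P)]$ and to $\gr\Z[P]$.

\item For $q\geq1$, the Hurewicz map $\pi_*\Omega X_n\to\Prim A_n$ takes Samelson
products to commutators. It is onto, since the generators $B_{i,j}^\sigma$ are
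spherical. The rational Hurewicz map of a connected loop space is
injective \cite[Appendix]{MM}, and $A_n$ is torsion free. So the kernel is the
torsion subgroup, and $\pi_*\Omega X_n$ modulo torsion is isomorphic to
$E_0^*(P)_q$.

\item The proof uses only that $G$ acts freely and properly discontinuously
on a convex open subset of $\C$, and that $G$ lies in a path-connected group
of homeomorphisms of that set. It applies without change to the trivial
group, and to a lattice acting on $\C$, which is the case of genus one.
\end{enumerate}

\end{document}
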